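\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Ric}{\mathop{\rm Ric}\nolimits}
\newcommand{\Scal}{\mathop{\rm Scal}\nolimits}
\newcommand{\p}{\partial}
\begin{document}
\title{\bf On equations of geodesic deviation\\ which occur in Einstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse problem for the equation of geodesic deviation in Einstein spaces is solved. Every matrix Schr\"odinger equation of size at least three with a smooth symmetric potential of constant trace is shown to be the deviation equation along a complete timelike geodesic of a smooth Einstein space. No analyticity or smallness is assumed. More generally, in any indefinite signature and any dimension at least four, every finite-order solution of the Einstein equations along a timelike, null or spacelike curve is the jet of an exact smooth solution. Applications to soliton potentials, tidal multipole moments and the Raychaudhuri equation are given.
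\end{abstract}

\section{Introduction}

The relative motion of neighbouring freely falling particles is governed by the equation of geodesic deviation. Its coefficient is the tidal matrix, the part of the curvature which an observer measures with test masses. The trace of this matrix drives the Raychaudhuri equation. In geometry the same matrix determines the Jacobi fields and conjugate points of a geodesic.

Dryuma and Konopelchenko [1] treated the deviation equation as a matrix Schr\"odinger equation and obtained many solvable potentials from the inverse spectral transform. To use such a potential one must find a space in which it is the tidal matrix. For nondiagonal metrics, [1] derives conditions on the metric and leaves their solvability open. Varlamov [2] studied some special cases. Neither paper imposes the Einstein equations on the soliton metrics, and the vacuum examples in [1] are the Kasner and Schwarzschild spaces. Later exact solutions, such as those for rotating black holes [3], also start from a given space.

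This raises the question of which potentials occur in Einstein spaces. Vacuum plane waves realize every trace-free potential along a null geodesic [4]. Along a timelike geodesic in four dimensions they supply only two of the five free functions. Thorne and Hartle [5], Zhang [6], and Poisson and Vlasov [7] expand a vacuum metric about a timelike geodesic, with tidal moments that are arbitrary functions of time. These expansions solve the field equations order by order and do not by themselves give an exact solution.

The closest existence theorems are the following. Gasqui [8] realized a prescribed curvature tensor at one point by an analytic Einstein metric. Chru\'sciel and Cong [9] realized vacuum jets of any order at a point, on spacelike submanifolds of codimension two, and on null hypersurfaces. Their method rests on well-posed spacelike and characteristic Cauchy problems. A timelike curve lies on no initial surface of these kinds. The Cauchy--Kovalevskaya theorem does not apply either, unless the dependence on time is analytic, and this excludes every signal of finite duration.

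In this paper we prove that every finite jet of a solution along a timelike curve is realized by an exact smooth Einstein metric near the whole curve. As far as we know, this has not been shown before. The proof also covers null and spacelike curves and all indefinite signatures. It follows that symmetry and constancy of the trace are the only restrictions on a tidal matrix.

The metric is obtained from Cauchy data on a timelike hypersurface through the curve. The data are smooth in time and analytic in the other variables. The main step is a choice of slices for which the constraint equations contain no time derivatives of the unknowns, so that they can be solved at each instant separately.

Sections 3--6 contain the proof. Sections 7--9 apply it to the matrix Schr\"odinger equation, to tidal moments and to the Raychaudhuri equation.

\section{Equation of geodesic deviation in Einstein spaces}

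We first fix the notation and recall the formulas which are needed. The dimension is $n+1\ge4$, and $m=n-1\ge 2$. Smooth means $C^\infty$. At a point where $\p g=0$ the curvature is
\begin{equation}\label{riem}
R_{\alpha\beta\gamma\delta}=\tfrac12\left(\p_\beta\p_\gamma g_{\alpha\delta}+\p_\alpha\p_\delta g_{\beta\gamma}-\p_\alpha\p_\gamma g_{\beta\delta}-\p_\beta\p_\delta g_{\alpha\gamma}\right),
\end{equation}
and $\Ric_{\beta\delta}=g^{\alpha\gamma}R_{\alpha\beta\gamma\delta}$. For a fixed real $\lambda$ put
$$
S=\Ric-\lambda g,\qquad G=S-\tfrac12(\tr S)\,g .
$$
The Einstein equations are $S=0$, or equivalently $G=0$. The Bianchi identity $\nabla_\mu G^{\mu\nu}=0$ holds for every metric. In four dimensions $\lambda$ is the cosmological constant.

Let $\gamma$ be a timelike geodesic in signature $(-,+,\dots,+)$, parametrized by proper time $t$. In a parallel orthonormal frame with $e_0=\dot\gamma$, the orthogonal deviation vector obeys
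\begin{equation}\label{dev}
\ddot\eta=U(t)\eta,\qquad U_{ij}=-R_{0i0j},\qquad i,j=1,\dots,n .
\end{equation}
In an Einstein space
\begin{equation}\label{nec}
U=U^T,\qquad \tr U=\lambda .
\end{equation}
For $U=V-\omega^2$, equation (\ref{dev}) is the Schr\"odinger equation $-\ddot\eta+V\eta=\omega^2\eta$ considered in [1].

A tensor {\it vanishes to order $\ell$} on a curve if all its derivatives of order at most $\ell$ vanish at every point of the curve. It is {\it flat} on the curve if this holds for all $\ell$. Our main result is the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $\hat g$ be a smooth metric of indefinite signature in dimension $n+1\ge4$. Let $\gamma$ be a smooth embedded curve, parametrized by an open interval $I$, which is everywhere non-null or everywhere null. Suppose that $\Ric(\hat g)-\lambda\hat g$ vanishes to order $\ell-2$ on $\gamma$, where $2\le\ell<\infty$. Then on a neighbourhood of the whole curve there is a smooth metric $g$ such that $\Ric(g)=\lambda g$ and $g-\hat g$ vanishes to order $\ell$ on $\gamma$.}
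\medskip

The hypothesis on $\Ric(\hat g)$ is clearly necessary. The case $I=\mathbb R$ is allowed. The metric is constructed in a tube around $\gamma$, whose width may tend to zero at the ends. We do not claim that this tube is globally hyperbolic, or that $g$ can be written in closed form. Below, neighbourhoods of $\gamma$ are shrunk whenever necessary.

\section{Formal solutions along a curve}

Replacing $(\hat g,\lambda)$ by $(-\hat g,-\lambda)$ if necessary, we can choose smooth vector fields $\nu,e$ along $\gamma$ with
$$
\hat g(\nu,\nu)=1,\quad \hat g(e,e)=-1,\quad \hat g(\nu,e)=\hat g(\nu,\dot\gamma)=0,\quad \hat g(e,\dot\gamma)<0 .
$$
Indeed, if $\gamma$ is non-null, arrange that $\hat g(\dot\gamma,\dot\gamma)<0$. Take $e$ along $\dot\gamma$, and take $\nu$ in $\dot\gamma^\perp$, which contains positive vectors because $\hat g$ is indefinite. If $\gamma$ is null, the bundle $\dot\gamma^\perp/\dot\gamma$ is nondegenerate of rank $m$. So $\dot\gamma^\perp$ has a non-null section $\nu$, and we arrange that $\hat g(\nu,\nu)=1$. Choose a null field $w\perp\nu$ with $\hat g(w,\dot\gamma)=-1/2$ and put $e=\dot\gamma+w$. All these choices can be made on the whole interval $I$.

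Complete $\nu,e$ to an orthonormal frame by $E_A$, $A=1,\dots,m$. The map
$$
(t,x,z)\mapsto\exp_{\gamma(t)}(x^AE_A+z\nu)
$$
gives coordinates near $\gamma$. We write $y=(y^i)=(x^1,\dots,x^m,z)$ and $\Sigma=\{z=0\}$. On $\gamma$ we have $\hat g^{zz}=1$.

Let $q_{\mu\nu}$ be a homogeneous polynomial of degree $d+2$ in $y$, $d\ge0$, with coefficients smooth in $t$. Move its indices with $\hat g(t,0)$ and put
$$
\bar q=q-\tfrac12(\tr q)\,\hat g(t,0),\qquad w^\nu=\p_i\bar q^{i\nu},\qquad P=\hat g^{ij}(t,0)\p_i\p_j .
$$
The linearized Einstein operator gives
\begin{equation}\label{lin}
\begin{split}
G^{\mu\nu}(\hat g+q)-G^{\mu\nu}(\hat g)={}&\tfrac12\bigl(-P\bar q^{\mu\nu}+\hat g^{\mu i}\p_iw^\nu+\hat g^{\nu i}\p_iw^\mu\\
&-\hat g^{\mu\nu}\p_iw^i\bigr)+O(|y|^{d+1}).
\end{split}
\end{equation}
The remainder contains the nonlinear terms and all terms in which $q$ is differentiated at most once in $y$.

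\medskip\noindent{\bf Lemma 1.} {\it Without changing the $\ell$-jet of $\hat g$ on $\gamma$, one can make $G(\hat g)$ flat on $\gamma$.}

\medskip\noindent{\it Proof.} Suppose $G^{\mu\nu}=T^{\mu\nu}+O(|y|^{d+1})$, where $T$ is homogeneous of degree $d\ge\ell-1$. The terms of degree $d-1$ in the Bianchi identity give $\p_iT^{i\nu}=0$. By (\ref{lin}), the error $T$ is removed if we solve
\begin{equation}\label{poly}
P\bar q^{\mu\nu}=2T^{\mu\nu},\qquad \p_i\bar q^{i\nu}=0 .
\end{equation}

The coefficient of $\p_z^2$ in $P$ is $1$. Hence $Pf=F$ has a unique polynomial solution for a homogeneous $F$ and Cauchy data on $z=0$ of the matching degrees. It is found by recursion in powers of $z$ and is smooth in $t$. Solve the first equation in (\ref{poly}) with zero data. Then $w^\nu=\p_i\bar q^{i\nu}$ satisfies $Pw^\nu=0$.

For a homogeneous $f$ with $Pf=0$, let $\mathcal Jf$ be the element of $\ker P$ whose Cauchy data are those of $f$ integrated in $x^1$ from $0$. By uniqueness $\p_1\mathcal Jf=f$. Define a symmetric tensor $r$ by
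$$
r^{1\nu}=r^{\nu1}=\mathcal Jw^\nu\quad(\nu\ne1),\qquad r^{11}=\mathcal J\Bigl(w^1-\sum_{i\ne1}\p_ir^{i1}\Bigr),
$$
with all other components zero. Then $Pr=0$ and $\p_ir^{i\nu}=w^\nu$, so $\bar q-r$ solves (\ref{poly}).

Repeat this for $d=\ell-1,\ell,\dots$. The corrections have degrees at least $\ell+1$. By Borel's theorem their formal sum is the Taylor series along $\gamma$ of a smooth tensor. $\Box$
\medskip

From now on $G(\hat g)$ is flat on $\gamma$. Let $\hat h$ and $\hat K$ be the induced metric and second fundamental form of $\Sigma$. We next choose the slices $t={\rm const}$ in $\Sigma$. Write
\begin{equation}\label{h}
h=-N^2dt^2+\sigma_{AB}(dx^A+\beta^Adt)(dx^B+\beta^Bdt),\qquad N>0,
\end{equation}
and use hats for the quantities belonging to $\hat h$. The second fundamental form of a slice in $\Sigma$ is $\kappa/N$, where
$$
\kappa=\tfrac12(\p_t-\mathcal L_\beta)\sigma .
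$$

\medskip\noindent{\bf Lemma 2.} {\it There are coordinates $(t,x)$ on $\Sigma$, with $\gamma=\{x=0\}$, such that
\begin{itemize}
\item[(a)] $\hat\sigma$ is diagonal on $\gamma$ and $|\det\hat\sigma|\equiv1$;
\item[(b)] $\tr\hat\kappa=-\p_A\hat\beta^A$ is flat on $\gamma$;
\item[(c)] $\hat\kappa_{mm}\ne0$ everywhere on $\gamma$.
\end{itemize}}

\noindent{\it Proof.} Replace the slice $t$ by the graph $x\mapsto(t+\varphi(t,x),x)$, where $\varphi=O(|x|^2)$. Its second fundamental form is $a\,\p_A\p_B\varphi+b_{AB}$. Here $a\ne0$ and $b_{AB}$ are smooth functions of $t+\varphi$, $x$ and $\p_x\varphi$. Adding to $\varphi$ a homogeneous polynomial $\varphi_d$ of degree $d\ge2$ in $x$ changes this form by
$$
a|_\gamma\,\p_A\p_B\varphi_d+O(|x|^{d-1}).
$$

On $\gamma$ the matrix $\hat\sigma$ is diagonal with entries $\pm1$. Choose $\varphi_2$ so that the second fundamental form on $\gamma$ equals
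$$
\hat\sigma_{mm}(dx^m)^2-\hat\sigma_{11}(dx^1)^2 .
$$
This form is trace-free, and it gives (c) because $m\ge2$. The operator $\hat\sigma^{AB}|_\gamma\,\p_A\p_B$ maps homogeneous polynomials of degree $d$ onto those of degree $d-2$. We can therefore choose $\varphi_3,\varphi_4,\dots$ to cancel the successive Taylor coefficients of the mean curvature, and sum them by Borel's theorem.

The map $(t,x)\mapsto(t+\varphi,x)$ is a diffeomorphism near $\gamma$, and we use it to define new coordinates. Finally, replace $x^1$ by $\int_0^{x^1}|\det\hat\sigma|^{1/2}dx^1$. This gives $|\det\hat\sigma|=1$ and does not change the vectors $\p_A$ on $\gamma$. When $|\det\sigma|=1$, one has $\tr\kappa=-\p_A\beta^A$. $\Box$

\section{Solution of the constraint equations}

Call a smooth function {\it partially analytic} if, near each point of $\gamma$, it extends to a smooth function of real $t$ (and $z$) and complex $x$ which is holomorphic in $x$. This class is closed under differentiation and under composition with analytic functions.

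Put $\pi=K-(\tr K)h$, so that $K=\pi-(\tr\pi)h/m$. By the Gauss and Codazzi equations, the condition $G(\nu,\cdot)=0$ on $\Sigma$, where $\nu$ is the unit normal, is equivalent to
\begin{equation}\label{con}
{\rm div}_h\,\pi=0,\qquad \Scal_h+|\pi|^2-\frac{(\tr\pi)^2}{m}=m\lambda .
\end{equation}
Here $|\cdot|^2$ denotes full contraction and need not be positive. The pair $(\hat h,\hat K)$ satisfies (\ref{con}) up to terms flat on $\gamma$.

We shall solve one constraint algebraically and integrate the others in a spatial direction. A division of this kind, with a different choice of unknowns, was used by R\'acz [10].

\medskip\noindent{\bf Lemma 3.} {\it There is a partially analytic solution $(h,K)$ of (\ref{con}) near $\gamma$ which agrees with $(\hat h,\hat K)$ to order $\ell$ on $\gamma$.}

\medskip\noindent{\it Proof.} Let $e=N^{-1}(\p_t-\beta^A\p_A)$ be the unit normal to the slices in $\Sigma$. Decompose the contravariant form of $\pi$ as
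$$
\pi=\rho\,e\otimes e+e\otimes j+j\otimes e+p,
$$
where $j=j^A\p_A$ and $p=p^{AB}\p_A\otimes\p_B$. Let $D$ be the connection of $\sigma$. We use the standard decompositions of the divergence and of the scalar curvature [11], which hold for any signature of $\sigma$. If $\tr\kappa=0$, they turn (\ref{con}) into
\begin{align}
\kappa_{AB}p^{AB}&=-(\p_t-\mathcal L_\beta)\rho-ND_Aj^A-2j^A\p_AN,\label{E}\\
D_B(Np^{AB})&=-\sigma^{AB}\bigl[(\p_t-\mathcal L_\beta)j_B+\rho\,\p_BN\bigr],\label{M}\\
\frac{2}{N}D^AD_AN&=\Scal_\sigma+\frac{|\kappa|^2}{N^2}+\rho^2-2|j|^2+|p|^2-\frac{(\tr p-\rho)^2}{m}-m\lambda .\label{H}
\end{align}
No $t$-derivative of $N$ or $p$ occurs here. In general the scalar curvature contains the term $2e(\tr\kappa/N)$, and it is to remove this term that we require $\tr\kappa=0$. By Lemma 2(b), the hatted quantities satisfy (\ref{E})--(\ref{H}) up to flat terms.

Take as unknowns
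$$
N,\qquad p^{11},\dots,p^{1m},\qquad p^{mm}.
$$
Fix a large integer $L$. For $\beta$, $\rho$, $j$ and the other components of $p$, take the Taylor polynomials in $x$ of degree $L$ of the hatted quantities. If $\sigma_L$ is the corresponding polynomial of $\hat\sigma$, put $\sigma=|\det\sigma_L|^{-1/m}\sigma_L$. Then $\sigma$ agrees with $\hat\sigma$ to order $L$, and $|\det\sigma|=1$. The function $\p_A\beta^A$ is a Taylor polynomial of a flat function and so is zero. Thus $\tr\kappa=0$ exactly, while $\kappa_{mm}\ne0$ near $\gamma$.

Solve (\ref{E}) for $p^{mm}$. The result depends analytically on $x$, $N$, $\p_xN$ and $p^{1A}$. Substitute it into (\ref{M}) and (\ref{H}).

Since $\sigma^{11}\ne0$, equation (\ref{H}) can be solved for $\p_1^2N$. The $A$-th equation (\ref{M}) can be solved for $\p_1p^{1A}$. The only derivative of $p^{mm}$ in (\ref{M}) is $\p_mp^{mm}$. As $m\ne1$, it introduces neither $\p_1^2N$ nor $\p_1p^{1B}$. We obtain a system in Kovalevskaya normal form,
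\begin{equation}\label{CK}
\p_1^2N=F^0,\qquad \p_1p^{1A}=F^A .
\end{equation}
The right-hand sides involve the derivatives of $N$ in $x$ of order at most two other than $\p_1^2N$, the functions $p^{1B}$, and $\p_Cp^{1B}$ with $C\ge2$. As Cauchy data on $x^1=0$ take the Taylor polynomials of degree $L$ of $\hat N$, $\p_1\hat N$ and $\hat p^{1A}$.

This problem depends on $t$ only through a finite list $a(t)$ of smooth functions: the coefficients of the chosen polynomials and their first derivatives. It is analytic in $x$ and $a$ near each point $(0,a(t_0))$. Treat $a$ as a set of additional independent variables. The Cauchy--Kovalevskaya theorem gives a solution analytic in $(x,a)$, and the substitution $a=a(t)$ gives a partially analytic solution near $(t_0,0)$. For each fixed $t$ the analytic solution is unique. So the local solutions fit together along $\gamma$.

It remains to compare jets. By differentiating (\ref{CK}), each Taylor coefficient of the solution at $x=0$ is expressed through finitely many Taylor coefficients of the prescribed functions, of their first $t$-derivatives, and of the Cauchy data. These expressions do not depend on $L$ or on $t$. The hatted quantities satisfy the same equations up to flat terms, so their Taylor coefficients are given by the same expressions. For $L$ large enough, $h-\hat h$ and $K-\hat K$ are therefore $O(|x|^{\ell+1})$ for every $t$. $\Box$

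\section{Cauchy problem with partially analytic data}

To leave $\Sigma$ we need an existence theorem for systems which are hyperbolic in $(t,z)$ and analytic in $x$. The idea of such partial hyperbolicity is classical [12]. We prove the version which is needed, so as to obtain all derivatives on one neighbourhood.

We use the abstract theorem of Nirenberg and Nishida [13,14] in the following form. Let $X_s$, $0<s\le s_0$, be Banach spaces with $X_s\subset X_{s'}$ and $\|\cdot\|_{s'}\le\|\cdot\|_s$ for $s'<s$. Suppose that, for all $s'<s$, a map $\mathcal G$ is continuous from $\{\|w\|_s<\varrho\}\times[-1,1]$ to $X_{s'}$ and satisfies
\begin{equation}\label{NN}
\|\mathcal G(w,z)-\mathcal G(\tilde w,z)\|_{s'}\le\frac{C\|w-\tilde w\|_s}{s-s'},\qquad \|\mathcal G(0,z)\|_{s'}\le\frac{C}{s_0-s'} .
\end{equation}
Then for some $a>0$ the problem $w'=\mathcal G(w,z)$, $w(0)=0$, has a solution which, for each $s<s_0$, is $C^1$ with values in $\{\|w\|_s<\varrho\}$ on $|z|<a(s_0-s)$.

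\medskip\noindent{\bf Lemma 4.} {\it Let $c={\rm diag}(c_j)$ be a constant real matrix with $|c_j|\le1$.

(a) A partially analytic solution of a linear system
$$
\p_zV=c\,\p_tV+\mathcal A^B\p_BV+\mathcal BV
$$
with partially analytic coefficients which vanishes on $z=0$ near a point of $\gamma$ vanishes near that point.

(b) Let $W_0(t,x)$ be partially analytic, and let $\mathcal A^B(W)$, $\mathcal B(W)$ be real analytic near its values on $\gamma$. Then the problem
\begin{equation}\label{sys}
\p_zW=c\,\p_tW+\mathcal A^B(W)\p_BW+\mathcal B(W),\qquad W|_{z=0}=W_0,
\end{equation}
has a partially analytic solution on a neighbourhood of $\gamma$.}

\medskip\noindent{\it Proof.} (a) Work in a small region $|t-t_0|+|z|\le\delta$, $|x^A|\le s_0$, with $x$ complex. Let $M(z,s)$ be the maximum of $|V|$ at the given $z$ over the part $|x^A|\le s$ of this region. The characteristic of the $j$-th component which joins a point to $z=0$ stays in the region. Integration along it and Cauchy's estimate give
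$$
M(z,s')\le\frac{C}{s-s'}\Bigl|\int_0^zM(\zeta,s)\,d\zeta\Bigr| .
$$
Apply this $r$ times with steps $s-s'=s_0/(2r)$. Since $r^r\le3^rr!$, we get
$$
M(z,s_0/2)\le(6C|z|/s_0)^r\max|V| .
$$
For small $|z|$ the right side tends to zero as $r\to\infty$.

(b) The difference of two solutions obeys a system as in (a). Thus two local solutions agree near the common part of $\gamma$. After passing to a locally finite cover and shrinking it, local solutions define one solution near $\gamma$. It suffices to work near one point $t_0$.

Subtracting a constant from $W$, assume $W_0(t_0,0)=0$. Choose $\varrho$ so that the power series of $\mathcal A^B$ and $\mathcal B$ converge absolutely when all $|W_j|\le3\varrho$. Replace $W_0(t,x)$ by $W_0(\theta(t),x)$, where $\theta$ is smooth and periodic, equals $t$ near $t_0$, and takes values close to $t_0$.

For a series $f=\sum_\alpha f_\alpha(t)x^\alpha$ with smooth real coefficients of this period put
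$$
[f]_s=\sum_\alpha s^{|\alpha|}\sup|f_\alpha| .
$$
For vectors take the maximum over the components. By Cauchy's estimates we can choose $s_0$ and $\theta$ so that $[W_0]_{s_0}<\varrho/2$ and $[\p_t^kW_0]_{s_0}<\infty$ for every $k$.

Now choose $\epsilon_1\ge\epsilon_2\ge\dots>0$ so small that the numbers $\mu_0=1$, $\mu_k=\epsilon_1\cdots\epsilon_k$ satisfy
$$
\sum_{k\ge1}\frac{\mu_k}{k!}[\p_t^kW_0]_{s_0}<\frac\varrho2 .
$$
Let $X_s$ be the space of series with finite norm
$$
\|f\|_s=\sum_{k\ge0}\frac{\mu_k}{k!}[\p_t^kf]_s .
$$
Norms of this type in the variable $t$ go back to Dales and Davie [15]. We have $\|W_0\|_{s_0}<\varrho$, and the spaces have three further properties.
\begin{itemize}
\item They are Banach algebras, by the Leibniz rule and $\mu_{j+k}\le\mu_j\mu_k$.
\item For $s'<s$ one has $\|\p_Bf\|_{s'}\le\|f\|_s/(s-s')$.
\item Translations in $t$ are isometries. They are strongly continuous by dominated convergence.
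\end{itemize}

Let $T_z$ translate the $j$-th component by $t\mapsto t+c_jz$, and put $F(W)=\mathcal A^B(W)\p_BW+\mathcal B(W)$. The substitution $W=T_z(W_0+w(z))$ turns (\ref{sys}) into
$$
w'=\mathcal G(w,z):=T_{-z}F\bigl(T_z(W_0+w)\bigr),\qquad w(0)=0 .
$$
The maps $\mathcal A^B$ and $\mathcal B$ are bounded and Lipschitz on the ball $\|W\|_s<2\varrho$, uniformly in $s$. Together with the three properties, this gives the continuity of $\mathcal G$ and the bounds (\ref{NN}). Hence a solution exists in $X_{s_0/2}$ for small $|z|$.

Every $\mu_k$ is positive. So on one fixed neighbourhood, all derivatives of $W$ in $t$ and $x$ exist and are $C^1$ in $z$, and $W$ is holomorphic in $x$. Equation (\ref{sys}) then gives the higher derivatives in $z$ by induction. $\Box$

\section{Solution of the Einstein equations near the curve}

Lemma 4 requires constant characteristic speeds in the $(t,z)$-plane. We obtain them from the double null gauge, which was combined with the Cauchy--Kovalevskaya method for fully analytic data in [16]. Consider the metrics
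\begin{equation}\label{dn}
g=-N^2du\,dv+\sigma_{AB}(dx^A+\beta^Adv)(dx^B+\beta^Bdv),
\end{equation}
where $u=t-z$, $v=t+z$, and write $\Phi=(N,\beta,\sigma)$.

The metric $\hat g$ can be put in this form without changing $\Sigma$ or the coordinates of Lemma 2 on it. To see this, solve the eikonal equation for functions $u$ and $v$ with the conditions
$$
u=v=t,\qquad \nu(u)=-1/\hat N,\qquad \nu(v)=1/\hat N\qquad\mbox{on }\Sigma .
$$
Both problems are non-characteristic. Extend $x^A$ from $\Sigma$ as constants along $\nabla v$. Then $\hat g^{uu}=\hat g^{vv}=\hat g^{vA}=0$ and $\hat g^{uv}<0$, which is equivalent to (\ref{dn}). We keep these coordinates and call the corresponding functions $\hat\Phi$.

The metric induced by (\ref{dn}) on $z={\rm const}$ is exactly (\ref{h}). For the foliation by $z$, the lapse is $N$ and the shift is $\beta=\beta^A\p_A$. Therefore
\begin{equation}\label{K}
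\p_zh=2NK+\mathcal L_\beta h .
\end{equation}
Since $\Phi\mapsto h$ is an analytic change of variables, the pair $(h,K)$ of Lemma 3 determines partially analytic data $\Phi,\p_z\Phi$ on $\Sigma$. They agree on $\gamma$ with $\hat\Phi,\p_z\hat\Phi$ to orders $\ell$ and $\ell-1$ respectively.

We now find the evolution equations. Use the frame
$$
e_u=\p_u,\qquad e_v=\p_v-\beta^A\p_A,\qquad e_A=\p_A ,
$$
and put $f=N^2/2$. The nonzero components of the metric in this frame are $g_{uv}=-f$ and $g_{AB}=\sigma_{AB}$. A variation $q$ of (\ref{dn}) has the nonzero components
$$
q_{uv}=-\delta f,\qquad q_{vA}=\sigma_{AB}\,\delta\beta^B,\qquad q_{AB}=\delta\sigma_{AB}.
$$
The principal symbol of the Ricci tensor is
$$
\tfrac12\bigl(\xi_\mu\xi^\alpha q_{\alpha\nu}+\xi_\nu\xi^\alpha q_{\alpha\mu}-|\xi|^2q_{\mu\nu}-\xi_\mu\xi_\nu\tr q\bigr).
$$
For $\xi=\xi_udu+\xi_vdv$ we have $\xi^u=-\xi_v/f$, $\xi^v=-\xi_u/f$ and $|\xi|^2=-2\xi_u\xi_v/f$. Also $\tr q=2\,\delta f/f+\sigma^{AB}\delta\sigma_{AB}$. Substitution gives
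\begin{align*}
S_{AB}&\simeq2N^{-2}\,\p_u\p_v\sigma_{AB},\\
S_{vA}&\simeq N^{-2}\sigma_{AB}\,\p_u\p_v\beta^B,\\
S_{uv}&\simeq-2N^{-1}\p_u\p_vN-\tfrac12\sigma^{AB}\p_u\p_v\sigma_{AB}.
\end{align*}
The sign $\simeq$ omits terms of lower order and second derivatives in which at least one differentiation is in $x$. Hence the equations
\begin{equation}\label{red}
S_{AB}=0,\qquad S_{vA}=0,\qquad S_{uv}=0
\end{equation}
are equivalent to a system
\begin{equation}\label{wave}
(\p_z^2-\p_t^2)\Phi=\mathcal F:=\mathcal C^{B\mu}(\Phi)\,\p_B\p_\mu\Phi+\mathcal D(\Phi,\p\Phi)
\end{equation}
with analytic $\mathcal C^{B\mu}$ and $\mathcal D$. The index $\mu$ runs over all the coordinates.

Introduce $Y^\pm=(\p_z\pm\p_t)\Phi$ and $Z_A=\p_A\Phi$, and express $\mathcal F$ through $\Phi,Y^\pm,Z$ and their first $x$-derivatives. Then
$$
\p_z\Phi=\tfrac12(Y^++Y^-),\qquad \p_zZ_A=\tfrac12\p_A(Y^++Y^-),\qquad \p_zY^\pm=\pm\p_tY^\pm+\mathcal F .
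$$
This system has the form (\ref{sys}), so Lemma 4(b) solves it with our data. The quantities $Z_A-\p_A\Phi$ and $\frac12(Y^+-Y^-)-\p_t\Phi$ vanish on $\Sigma$ and have zero $z$-derivative. Thus $\Phi$ is a partially analytic solution of (\ref{wave}) near $\gamma$.

The remaining components of $S$ are $V=(S_{uu},S_{vv},S_{uA})$. By (\ref{red}), $\tr S=0$, so $G=S$. The unit normal to $\Sigma$ is $\nu=(e_v-e_u)/N$, and the constraints (\ref{con}) say that $S(\nu,\cdot)=0$ there. Evaluating this on $e_u$, $e_v$, $e_A$ gives $V=0$ on $\Sigma$.

In view of (\ref{red}), the $u$, $v$ and $A$ components of the Bianchi identity are
$$
e_vS_{uu}=f\sigma^{AB}\p_AS_{uB}+\dots,\qquad e_uS_{vv}=\dots,\qquad e_vS_{uA}=\dots
$$
The dots denote terms linear in $V$, without derivatives of $V$, and with partially analytic coefficients. Since $2\p_u=\p_t-\p_z$ and $2\p_v=\p_t+\p_z$, Lemma 4(a) applies and gives $V=0$ near $\gamma$. So $\Ric(g)=\lambda g$.

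Finally, (\ref{wave}) expresses $\p_z^2\Phi$ through derivatives of order at most two which contain $\p_z$ at most once. By induction, the $\ell$-jet of $\Phi$ at a point of $\gamma$ is determined by the $\ell$-jet of $\Phi|_\Sigma$ and the $(\ell-1)$-jet of $\p_z\Phi|_\Sigma$. The functions $\hat\Phi$ satisfy (\ref{wave}) up to flat terms, and their data have the same jets. Hence $\Phi-\hat\Phi$ vanishes to order $\ell$ on $\gamma$. This proves Theorem 1. $\Box$

\section{Matrix Schr\"odinger equation and geodesic deviation in general relativity}

The case $\ell=2$ of Theorem 1 allows us to prescribe the whole curvature tensor along a geodesic.

\medskip\noindent{\bf Theorem 2.} {\it Let $\mathsf g_{\mu\nu}$ be a constant nondegenerate indefinite symmetric matrix of size $n+1\ge4$. Let $R_{\alpha\beta\gamma\delta}(t)$, $t\in I$, be a smooth family of algebraic curvature tensors with $\mathsf g^{\alpha\gamma}R_{\alpha\beta\gamma\delta}=\lambda\mathsf g_{\beta\delta}$. Then there is a smooth metric with $\Ric=\lambda g$ near the line $I\times\{0\}\subset I\times\mathbb R^n$ with the following properties. The line is a geodesic. The coordinate frame is parallel along it and has Gram matrix $\mathsf g$. The curvature in this frame is $R(t)$.}

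\medskip\noindent{\it Proof.} Take the quadratic metric of Manasse and Misner [17],
\begin{gather*}
\hat g_{00}=\mathsf g_{00}-R_{0i0j}y^iy^j,\qquad \hat g_{0i}=\mathsf g_{0i}-\tfrac23R_{0jik}y^jy^k,\\
\hat g_{ij}=\mathsf g_{ij}-\tfrac13R_{ikjl}y^ky^l .
\end{gather*}
Its first derivatives vanish on the line. By (\ref{riem}) and the cyclic identity, its curvature there is $R(t)$. So $S(\hat g)=0$ on the line, and Theorem 1 applies with $\ell=2$. All the stated properties depend only on the $2$-jet. $\Box$
\medskip

The geodesic is timelike, null or spacelike according to the sign of $\mathsf g_{00}$. In the timelike case we obtain the complete description of the deviation equations.

\medskip\noindent{\bf Theorem 3.} {\it Let $U(t)$, $t\in I$, be a smooth real $n\times n$ matrix, $n\ge3$. The equation $\ddot\eta=U\eta$ is the deviation equation along a timelike geodesic of a smooth Lorentzian space with $\Ric=\lambda g$ if and only if $U=U^T$ and $\tr U=\lambda$. For $I=\mathbb R$ the geodesic is complete.}

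\medskip\noindent{\it Proof.} Necessity is (\ref{nec}). Conversely, let $\mathsf g={\rm diag}(-1,1,\dots,1)$ and put
$$
R_{0i0j}=-U_{ij},\qquad R_{0ijk}=0,\qquad R_{ijkl}=\delta_{ik}b_{jl}+\delta_{jl}b_{ik}-\delta_{il}b_{jk}-\delta_{jk}b_{il},
$$
where $b_{ij}=(\frac12\lambda\delta_{ij}-U_{ij})/(n-2)$. Then $\tr b=\lambda/2$, and
$$
\Ric_{00}=-\lambda,\qquad \Ric_{0i}=0,\qquad \Ric_{ij}=U_{ij}+(n-2)b_{ij}+(\tr b)\delta_{ij}=\lambda\delta_{ij}.
$$
Now apply Theorem 2. $\Box$
\medskip

The restrictions on dimension and signature cannot be dropped. A three-dimensional Einstein space has constant curvature, so its matrix $U$ is a constant multiple of the identity. A positive definite Einstein metric is analytic in suitable coordinates [18], so its curvature along a geodesic is analytic. Thus Theorems 1 and 2 are false in definite signature.

Theorem 3 decides which of the solvable potentials of [1] occur in general relativity. A real symmetric $3\times3$ potential $V$ occurs at the energy $\omega^2$ exactly when $\tr V$ is constant, and then $\lambda=\tr V-3\omega^2$. In particular, the $3\times3$ one-soliton potential $-2a^2\cosh^{-2}(at)\,\Pi$, with $a\ne0$ and $\Pi\neq0$ a projector, never occurs.

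On the other hand, {\it every} smooth real symmetric $2\times2$ potential $V$ occurs in vacuum as a decoupled block, at every energy:
$$
U=\begin{pmatrix}V-\omega^2&0\\0&2\omega^2-\tr V\end{pmatrix}.
$$
So each smooth real symmetric $2\times2$ multi-soliton potential gives exact Jacobi fields of a four-dimensional Ricci-flat space.

For example, take $V={\rm diag}(-2a^2\cosh^{-2}at,\,0)$ and $\omega\ne0$. Then
$$
\eta^1={\rm Re}\bigl[c_1(i\omega-a\tanh at)e^{i\omega t}\bigr],\qquad \eta^2={\rm Re}\bigl[c_2e^{i\omega t}\bigr].
$$
The component $\eta^3$ solves the associated Legendre equation in the variable $\tanh at$, of order $\sqrt2\,\omega/a$ and of degree $\nu$ given by $\nu(\nu+1)=-2$. Here $\det U\ne0$, so this equation does not come from a vacuum plane wave.

\section{Tidal moments in the 4-dimensional space}

Let $\gamma$ be a timelike geodesic in a four-dimensional Lorentzian Einstein space, with a parallel orthonormal frame. Up to normalization, the tidal moments of order $l\ge2$ used in [5--7] are the symmetric trace-free parts of
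$$
\mathcal E_{i_1\dots i_l}=\nabla_{i_3}\cdots\nabla_{i_l}R_{0i_10i_2},\qquad
\mathcal B_{i_1\dots i_l}=\tfrac12\varepsilon_{i_1jk}\nabla_{i_3}\cdots\nabla_{i_l}R_{0i_2jk}.
$$
The freedom assumed in those expansions is also present for exact solutions.

\medskip\noindent{\bf Theorem 4.} {\it For every finite $\ell$ and every $\lambda$, arbitrary smooth symmetric trace-free tensors $\mathcal E_{i_1\dots i_l}(t)$ and $\mathcal B_{i_1\dots i_l}(t)$, $2\le l\le\ell$, $t\in\mathbb R$, are the tidal moments of a complete timelike geodesic in a smooth space with $\Ric=\lambda g$.}

\medskip\noindent{\it Proof.} Start from any Lorentzian metric $g$ given by Theorem 2 with $\mathsf g={\rm diag}(-1,1,1,1)$ and $I=\mathbb R$. Suppose the moments of orders below $l$ already have the required values. Let $\phi$ and $\psi$ be harmonic homogeneous polynomials of degree $l$ in $y$, with coefficients smooth in $t$. Put
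$$
q_{00}=-2\phi,\qquad q_{ij}=-2\phi\,\delta_{ij},\qquad q_{0i}=(y\times\nabla\psi)_i .
$$
Then $\bar q_{00}=-4\phi$, $\bar q_{ij}=0$ and $\bar q_{0i}=q_{0i}$. Hence $\bar q$ is harmonic and $\p_i\bar q^{i\nu}=0$. By (\ref{lin}), $G(g+q)=O(|y|^{l-1})$. Theorem 1 gives an Einstein metric with the same $l$-jet on $\gamma$ as $g+q$.

The geodesic, the frame and the moments of lower order are unchanged. By (\ref{riem}) and the identity ${\rm curl}(y\times\nabla\psi)=-(l+1)\nabla\psi$, the moments of order $l$ change by
$$
\p_{i_1}\cdots\p_{i_l}\phi\qquad\mbox{and}\qquad-\tfrac12(l+1)\,\p_{i_1}\cdots\p_{i_l}\psi .
$$
These are arbitrary symmetric trace-free tensors. Induction on $l$ completes the proof. $\Box$

\section{Solutions of the Raychaudhuri equation}

We return to the geodesic coordinates used in [1],
\begin{equation}\label{syn}
ds^2=-dt^2+g_{ab}(t,y)\,dy^ady^b .
\end{equation}
Let $H(t)=(g_{ab}(t,0))$. In an Einstein space $H$ obeys the Raychaudhuri equation
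\begin{equation}\label{ray}
\frac12\frac{d}{dt}\tr(H^{-1}\dot H)+\frac14\tr\bigl[(H^{-1}\dot H)^2\bigr]=\lambda .
\end{equation}
Along one geodesic, the Einstein equations impose nothing more, whether or not $H$ is diagonal.

\medskip\noindent{\bf Theorem 5.} {\it Every smooth positive definite symmetric $n\times n$ solution $H(t)$, $t\in I$, of (\ref{ray}), with $n\ge3$, equals $(g_{ab}(t,0))$ for a smooth Einstein metric (\ref{syn}) defined near $I\times\{0\}$. The coordinate components of the orthogonal Jacobi fields along this line are
$$
\zeta(t)=c_1+\int_{t_0}^tH(\tau)^{-1}c_2\,d\tau,\qquad c_1,c_2\in\mathbb R^n .
$$}

\noindent{\it Proof.} Define an invertible matrix $J$ by $\dot J=\frac12JH^{-1}\dot H$ and $J(t_0)=H(t_0)^{1/2}$. Both $J^TJ$ and $H$ solve $2\dot X=\dot HH^{-1}X+XH^{-1}\dot H$, so $J^TJ=H$. The matrix
$$
B=\dot JJ^{-1}=\tfrac12(J^{-1})^T\dot HJ^{-1}
$$
is symmetric. Hence $U=\ddot JJ^{-1}=\dot B+B^2$ is symmetric, and $\tr U=\lambda$ by (\ref{ray}). Realize $U$ by Theorem 3.

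Take a hypersurface through $\gamma(t_0)$, orthogonal to $\gamma$, with shape operator $B(t_0)$ at that point. Choose coordinates $y$ on it whose coordinate vectors at $\gamma(t_0)$ are the columns of $J(t_0)$. The variation fields of its normal geodesics along $\gamma$ are then the columns of $J(t)$. Since $J$ is invertible and $\gamma$ is embedded, these geodesics define coordinates (\ref{syn}) near the whole of $\gamma$, with $(g_{ab}(t,0))=J^TJ=H$.

For $\eta=J\zeta$, the equation $\ddot\eta=U\eta$ becomes $2\dot J\dot\zeta+J\ddot\zeta=0$. Multiplication by $J^T$ gives $\frac{d}{dt}(H\dot\zeta)=0$. $\Box$
\medskip

Write $H=\Psi^2H_0$ with $\det H_0=1$. Then (\ref{ray}) is the scalar Schr\"odinger equation
$$
n\ddot\Psi=\Bigl(\lambda-\tfrac14\tr\bigl[(H_0^{-1}\dot H_0)^2\bigr]\Bigr)\Psi .
$$
Thus any smooth positive definite unimodular $H_0(t)$, together with any positive solution $\Psi$, belongs to an exact Einstein space, and its deviation equation is solved by one quadrature.

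\section{References}
\begin{itemize}
\item[1] V.S. Dryuma and B.G. Konopelchenko, On equation of geodesic deviation and its solutions, arXiv:solv-int/9705003 (1997).
\item[2] V.V. Varlamov, Equations of geodesic deviation and the inverse scattering transform, arXiv:solv-int/9808007 (1998).
\item[3] M. Cariglia, T. Houri, P. Krtou\v s and D. Kubiz\v n\'ak, On integrability of the geodesic deviation equation, arXiv:1805.07677 (2018).
\item[4] M. Blau, D. Frank and S. Weiss, Class. Quantum Grav. {\bf 23}, 3993 (2006).
\item[5] K.S. Thorne and J.B. Hartle, Phys. Rev. D {\bf 31}, 1815 (1985).
\item[6] X.-H. Zhang, Phys. Rev. D {\bf 34}, 991 (1986).
\item[7] E. Poisson and I. Vlasov, Phys. Rev. D {\bf 81}, 024029 (2010).
\item[8] J. Gasqui, Compositio Math. {\bf 47}, 43 (1982).
\item[9] P.T. Chru\'sciel and W. Cong, Gluing variations, arXiv:2302.06928 (2023).
\item[10] I. R\'acz, Constraints as evolutionary systems, arXiv:1508.01810 (2015).
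\item[11] E. Gourgoulhon, 3+1 Formalism in General Relativity (Springer, Berlin, 2012).
\item[12] Y. Hamada, J. Leray and C. Wagschal, J. Math. Pures Appl. {\bf 55}, 297 (1976).
\item[13] L. Nirenberg, J. Differential Geom. {\bf 6}, 561 (1972).
\item[14] T. Nishida, J. Differential Geom. {\bf 12}, 629 (1977).
\item[15] H.G. Dales and A.M. Davie, J. Funct. Anal. {\bf 13}, 28 (1973).
\item[16] G. Caciotta and F. Nicol\`o, arXiv:1103.3538 (2011).
\item[17] F.K. Manasse and C.W. Misner, J. Math. Phys. {\bf 4}, 735 (1963).
\item[18] D. DeTurck and J. Kazdan, Ann. Sci. \'Ecole Norm. Sup. {\bf 14}, 249 (1981).
\end{itemize}
\end{document}
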